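\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bishuffle algebras in positive characteristic]{Noetherian bishuffle algebras \\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin (2026) linearized permutation pattern containment by assembling the group algebras of the symmetric groups into a ``bishuffle algebra.'' In characteristic zero, he used a Reynolds operator to show that the quotient acting on the tensor powers of a vector space is Noetherian. We study these quotients over arbitrary fields, where averaging is unavailable. We prove Noetherianity, for all finitely generated modules, for every superspace of total dimension at most two. The Temperley--Lieb case holds over every commutative Noetherian ring, and the case of dimension $(1|1)$ holds over such a ring whenever $2$ is invertible.
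\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\kk$ be a commutative ring and let $S_n$ be the symmetric group. A permutation $w$ \emph{contains} a permutation $v$ if the matrix of $w$ can be built from that of $v$ by repeatedly inserting a new row and a new column that meet in a $1$. This partial order has infinite antichains. Indeed, D.~Spielman and M.~B\'ona \cite{SB} found one among the permutations avoiding a monotone pattern of length three.

Recently, A.~Khoroshkin \cite{Kho} introduced a linear version of containment, extending his work with V.~Dotsenko \cite{DK} on consecutive patterns. He made
\[
\cS=\bigoplus_{n\ge 0}\kk S_n
\]
into a \emph{commutative bishuffle algebra}. Its ideals are the graded submodules closed under all insertions, and its monomial quotients are the permutation classes. In this language, the Wilf-equivalences of J.~Backelin, J.~West, and G.~Xin \cite{BWX} arise from two Gr\"obner degenerations of one ideal.

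Besides the monomial ideals, there are the \emph{symmetric} ideals, whose components are two-sided ideals of the group algebras. The basic example is the kernel of the action of $\cS$ on the tensor powers of a superspace of dimension $(k|l)$. We write $\cA_{k,l}$ for the quotient by this kernel. In characteristic zero, it was described by A.~Sergeev \cite{Ser} and by A.~Berele and A.~Regev \cite{BR}.

\begin{example}
Let $e_3=\sum_{w\in S_3}\sgn(w)\,w$. Then $\cA_{2,0}=\cS/(e_3)$ is the direct sum of the Temperley--Lieb quotients of the group algebras, and it has a basis of $321$-avoiding permutations. The monomial algebra $\cS/(321)$ has the same basis. However, an infinite antichain generates an ideal of $\cS/(321)$ that is not finitely generated. Finiteness properties of $\cA_{2,0}$ therefore cannot be read off from this degeneration.
\end{example}

Over a field of characteristic zero, Khoroshkin proved that every $\cA_{k,0}$ is Noetherian. He realized $\cA_{k,0}$ as the $GL_k$-invariants in an algebra of words. That algebra is Noetherian by Higman's lemma, as in the work of S.~Sam and A.~Snowden \cite{SS}, and the Reynolds operator passes this property to the invariants. He conjectured that all proper symmetric quotients of $\cS$ are Noetherian in characteristic zero, and singled out $\cA_{1,1}$ as the first case beyond his method.

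In positive characteristic, the Reynolds operator is missing even for $GL_2$. Thus the following question is not answered by \cite{Kho} even for the Temperley--Lieb quotient.

\begin{problem}
\label{prob}
Over a field of arbitrary characteristic, for which $k$ and $l$ is $\cA_{k,l}$ Noetherian?
\end{problem}

We solve Problem~\ref{prob} for $k+l\le 2$. Our main result applies to modules as well as ideals, and to more general coefficient rings.

\begin{theorem}
\label{t:main}
Let $\kk$ be a commutative Noetherian ring.
\begin{enumerate}
\item Every finitely generated module over $\cA_{2,0}$ or $\cA_{0,2}$ is Noetherian.
\item If $2$ is invertible in $\kk$, then every finitely generated module over $\cA_{1,1}$ is Noetherian.
\end{enumerate}
In particular, if $\kk$ is any field and $k+l\le2$, then every finitely generated $\cA_{k,l}$-module is Noetherian.
\end{theorem}

Taking products of ideals, we obtain an infinite family of Noetherian symmetric quotients over every field (Corollary~\ref{c:products}).

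The two parts of Theorem~\ref{t:main} have different proofs. For (1), we describe the leading words of the invariants and apply Kruskal's tree theorem. For (2), we use the composite $xy$ of the two odd generators of $\mathfrak{gl}(1|1)$, which is a Berezin integral. This operator is linear over the invariants, but it is not a projection onto them: it sends $1$ to $0$. We show that, within any fixed equivariant ideal, its image nevertheless contains all invariants of large degree (Theorem~\ref{t:good}).

We do not settle Problem~\ref{prob} for $k+l\ge3$, and we make no claim about the general case of Khoroshkin's conjecture.

\medskip

\noindent\textbf{Organization:}
Section~\ref{s:background} reviews bishuffle modules and Gr\"obner theory for words. In Section~\ref{s:TL}, we treat the Temperley--Lieb quotient. Section~\ref{s:odd} introduces \emph{good modules} and proves Theorem~\ref{t:good}. We combine these results in Section~\ref{s:proof} to establish Theorem~\ref{t:main}. Section~\ref{s:future} discusses the remaining cases.

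\section{Background}
\label{s:background}

Throughout, $\kk$ is a commutative Noetherian ring. We identify finite totally ordered sets of the same size by the order-preserving bijection.

\subsection{Bishuffle algebras and their modules}
Let $I$ and $J$ be ordered sets of size $n$, whose elements we call \textbf{rows} and \textbf{columns}. Then $\cS(I,J)=\cS(n)$ is the free $\kk$-module on the bijections $w\colon J\to I$. We write $w$ as the commutative monomial $\prod_{j\in J}z_{w(j)j}$. Two such monomials can be multiplied once they are placed on complementary rows and columns of larger ordered sets. For example, placing $12-21$ on rows $\{1,3\}$ and columns $\{1,2\}$ gives
\[
z_{23}\,(z_{11}z_{32}-z_{31}z_{12})=132-312 .
\]

A \textbf{module} $M$ consists of $\kk$-modules $M(I,J)=M(n)$ and linear maps
\[
z_{ij}\colon M(I\setminus i,\,J\setminus j)\to M(I,J)
\]
such that $z_{ij}z_{i'j'}=z_{i'j'}z_{ij}$ whenever $i\ne i'$ and $j\ne j'$. An \textbf{ideal} is a submodule of $\cS$. A module over a quotient $\cA=\cS/\mathcal I$ is a module killed by $\mathcal I$. A module is \textbf{Noetherian} if all of its submodules are finitely generated.

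The free $\cA$-module on one generator of degree $p$ is
\[
\cA^{(p)}(I,J)=\bigoplus_{|I'|=|J'|=p}\cA(I\setminus I',\,J\setminus J').
\]
We call the rows in $I'$ and the columns in $J'$ \textbf{marked}. Every finitely generated $\cA$-module is a quotient of a finite direct sum of these. For Theorem~\ref{t:main}, it is therefore enough to show that each $\cA^{(p)}$ is Noetherian.

We use the following description of $\cA_{k,l}$, which records the action of $S_n$ on a tensor power in coordinates. Take even variables $u^s_i,v^s_j$ for $1\le s\le k$ and odd variables $\theta^s_i,\eta^s_j$ for $1\le s\le l$. Even variables are central, and distinct odd variables anticommute. Then $\cA_{k,l}$ is the image of $\cS$ under the substitution
\begin{equation}
\label{eq:z}
z_{ij}=\sum_{s=1}^k u^s_iv^s_j+\sum_{s=1}^l\theta^s_i\eta^s_j .
\end{equation}

\subsection{Words}
Fix a finite ordered alphabet in which each letter $\ell$ has a parity $|\ell|\in\{0,1\}$. We identify a word $\ell^1\cdots\ell^n$ with the product $\ell^1_1\cdots\ell^n_n$ of supercommuting variables, where subscripts indicate positions. Let $\cT(n)$ be the free $\kk$-module on the words of length $n$, and let $\cT=\bigoplus_n\cT(n)$.

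A word of length $n$ has \textbf{gaps} $0,1,\dots,n$, where gap $g$ follows the first $g$ letters. To \textbf{insert} $\ell$ in a gap, we create a new position $i$ there and multiply on the left by $\ell_i$. Up to sign, this is the usual insertion of a letter in a word. An \textbf{ideal} of $\cT$ is a $\kk$-submodule that is graded by length and closed under insertions.

We order words first by length and then lexicographically. This is a well-order, and each insertion preserves it on words of a given length. Leading words and leading terms refer to this order, and we consider only elements of a single length.

\subsection{Gr\"obner bases}
A quasi-order is a \textbf{well-quasi-order} if every infinite sequence has an infinite weakly increasing subsequence. Finite products of well-quasi-orders are again well-quasi-orders. The next lemma is a standard form of the Gr\"obner method (cf.\ \cite{SS}).

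\begin{lemma}
\label{l:grobner}
Let $P\subseteq\cT$ be a $\kk$-submodule, graded by length, with a family of linear operators. Suppose that the leading words of $P$ carry a well-quasi-order $\preceq$ with the following property: if $w\preceq w'$, then some operator takes each element with leading term $cw$ to an element with leading term $cw'$. Then every graded submodule $N\subseteq P$ stable under the operators is generated, using the operators, by finitely many elements.
\end{lemma}

\begin{proof}
Suppose not. Choose $f_1,f_2,\ldots\in N$ so that $f_r$ is outside the submodule generated by its predecessors and, subject to this, has the least possible leading word. Pass to a subsequence whose leading words increase under $\preceq$. As $\kk$ is Noetherian, the leading coefficient of some $f_r$ in this subsequence lies in the ideal generated by the earlier ones. We can then cancel the leading term of $f_r$ using its predecessors, contradicting the choice of $f_r$.
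\end{proof}

By Higman's lemma \cite{Hig}, words are well-quasi-ordered by the relation of being a (not necessarily consecutive) subword. Lemma~\ref{l:grobner} now gives the following.

\begin{corollary}
\label{c:higman}
Every ideal of $\cT$ is finitely generated.
\end{corollary}

We also need the ordered form of Kruskal's theorem. To \textbf{delete} a vertex from an ordered forest, remove it and put its children, in order, in its place.

\begin{theorem}[{\cite{Kru}}]
\label{t:kruskal}
Consider finite ordered forests with vertices labeled from a fixed finite set. The relation ``$F$ can be obtained from $F'$ by deleting vertices'' is a well-quasi-order.
\end{theorem}

\section{The Temperley--Lieb quotient}
\label{s:TL}

In this section all letters are even, and we write \eqref{eq:z} as
\[
z_{ij}=a_i\bar a_j+b_i\bar b_j,\qquad a>b,\quad \bar a>\bar b .
\]
We list the rows before the columns. A monomial is then a pair $(s,t)$ of words in $a$ and $b$, where we omit the bars from $t$.

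A word is a \textbf{lattice word} if each prefix has at least as many letters $a$ as letters $b$. A \textbf{lattice pair} consists of two lattice words with the same number of each letter. The following basis is a variant of the standard monomial basis of \cite{DCP}.

\begin{lemma}
\label{l:basis}
We have $\cA_{2,0}=\cS/(e_3)$. This algebra has a basis $\{g_{s,t}\}$, indexed by lattice pairs, such that $g_{s,t}$ has leading word $(s,t)$ and leading coefficient $1$.
\end{lemma}

\begin{proof}
For $i<i'$ and $j<j'$, the minor
\[
z_{ij}z_{i'j'}-z_{ij'}z_{i'j}=(a_ib_{i'}-b_ia_{i'})(\bar a_j\bar b_{j'}-\bar b_j\bar a_{j'})
\]
has leading term $a_ib_{i'}\bar a_j\bar b_{j'}$. In each of $s$ and $t$, match the letters $b$ with distinct earlier letters $a$. Choose a bijection between the matched pairs of the two words, and another between their unmatched letters. Let $g_{s,t}$ be the corresponding product of minors and variables $z_{ij}$. It has the required leading term.

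By the Robinson--Schensted correspondence, the number $C_n$ of lattice pairs of words of length $n$ is the number of $321$-avoiding permutations in $S_n$. These permutations span $(\cS/(e_3))(n)$, since an occurrence of $321$ lets us rewrite a permutation in terms of others with fewer inversions. Also, $e_3$ vanishes in $\cA_{2,0}$, as it is the determinant of the product of a $3\times2$ and a $2\times3$ matrix. We obtain surjections
\[
\kk^{C_n}\to(\cS/(e_3))(n)\to\cA_{2,0}(n)\to\kk^{C_n},
\]
the last of which extracts the coefficients of the lattice pairs. A surjective endomorphism of $\kk^{C_n}$ is bijective, so all three maps are isomorphisms. The last one takes the $g_{s,t}$ to a unitriangular basis.
\end{proof}

A \textbf{$p$-marked lattice word} is a lattice word into which $p$ copies of a further letter $*$ have been inserted. Write $s\preceq s'$ if $s$ is obtained from $s'$ by removing a subword that is itself a lattice word without marks. This relation is transitive, because a shuffle of lattice words is a lattice word. (For related insertion orders, see \cite{EHR}.)

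\begin{lemma}
\label{l:wqo}
The relation $\preceq$ is a well-quasi-order on $p$-marked lattice words.
\end{lemma}

\begin{proof}
Read $a$ as an opening bracket and $b$ as a closing bracket. We encode a word by an ordered forest. Each matched pair of brackets becomes a vertex labeled $ab$, whose descendants encode the letters it encloses. Each unmatched $a$ and each $*$ becomes a leaf with that label.

Suppose the forest of $s$ is obtained from that of $s'$ by deleting vertices. No leaf labeled $*$ is deleted, as both forests have $p$ of them. The removed letters therefore consist of matched pairs and unmatched letters $a$, and so they form a lattice word. Now apply Theorem~\ref{t:kruskal}.
\end{proof}

\begin{proposition}
\label{p:TL}
For every $p$, the module $\cA_{2,0}^{(p)}$ is Noetherian.
\end{proposition}

\begin{proof}
Embed this module in $\cT$ by writing $*$ in each marked row and column. By Lemma~\ref{l:basis}, its leading words are pairs $(s,t)$ of $p$-marked lattice words with the same number of each letter. By Lemma~\ref{l:wqo}, these pairs are well-quasi-ordered componentwise.

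Suppose $s\preceq s'$ and $t\preceq t'$. The two removed subwords form a lattice pair $(\sigma,\tau)$. Multiplication by $g_{\sigma,\tau}$, placed in the removed positions, takes the leading term $c\,(s,t)$ to $c\,(s',t')$. Hence Lemma~\ref{l:grobner} applies.
\end{proof}

\section{Odd derivations and good modules}
\label{s:odd}

In this section, we assume that $2$ is invertible in $\kk$.

\subsection{Good modules}
Our alphabet now has even letters $u,v,*,\circ$ and odd letters $\theta,\eta$. We divide it into four \textbf{colors}
\[
\{u,\theta\},\qquad\{v,\eta\},\qquad\{*\},\qquad\{\circ\}.
\]
The \textbf{color word} of a word is the sequence of colors of its letters. It is \textbf{balanced} if the first two colors occur equally often.

Define odd derivations $x$ and $y$ of $\cT$ by
\[
x\theta=u,\qquad xv=-\eta,\qquad yu=\theta,\qquad y\eta=v,
\]
with all other values on letters equal to zero. Thus each $D\in\{x,y\}$ satisfies
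\begin{equation}
\label{eq:leibniz}
D(\ell_if)=(D\ell)_if+(-1)^{|\ell|}\ell_i\,Df .
\end{equation}
Each letter $\ell$ has $D\ell\ne0$ for at most one $D$, and then $D\ell$ is, up to sign, the other letter of its color. We have $x^2=y^2=0$. The operator $xy+yx$ multiplies a word by the number of its letters of the first color minus the number of the second color.

Let $\deg_x$ count the letters $u$ and $\eta$ in a word, and let $\deg_y$ count the letters $\theta$ and $v$. An element is \textbf{homogeneous} if its words share a color word and a value of $\deg_x$, and hence also a value of $\deg_y$. Each $D$ raises $\deg_D$ by one and lowers the other degree by one. For the rest of this section, all subspaces and submodules are spanned by homogeneous elements.

Let $E\subseteq\{x,y\}$. An \textbf{$E$-space} is a quotient $A/C$, where $C\subseteq A\subseteq\cT$ are $\kk$-submodules stable under $E$. It is an \textbf{$E$-module} if $A$ and $C$ are ideals. By Corollary~\ref{c:higman}, $E$-modules satisfy the ascending chain condition.

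A homogeneous element is an \textbf{$E$-cycle} if it is killed by $E$ and, in the case $E=\{x,y\}$, has a balanced color word. Put
\[
R_\emptyset=1,\qquad R_{\{x\}}=x,\qquad R_{\{y\}}=y,\qquad R_{\{x,y\}}=xy .
\]
An $E$-space $X$ is \textbf{$(E,L)$-good} if $R_EX$ contains every $E$-cycle $f\in X$ with $\deg_Df\ge L$ for all $D\in E$. It is \textbf{$E$-good} if this holds for some $L$.

\begin{theorem}
\label{t:good}
Every $E$-module is $E$-good.
\end{theorem}

We first record two ways to construct good spaces.

\begin{lemma}
\label{l:extension}
Let $X'\subseteq X$ be $E$-spaces. If $X'$ and $X/X'$ are $(E,L)$-good, then so is $X$.
\end{lemma}

\begin{proof}
Let $f\in X$ be an $E$-cycle satisfying the degree bounds. There is a homogeneous $b\in X$, with the color word of $f$, such that $f-R_Eb$ lies in $X'$ and has the degrees of $f$. Since $x$ and $y$ anticommute on balanced color words, $R_Eb$ is an $E$-cycle. Hence $f-R_Eb$ is an $E$-cycle, and so lies in $R_EX'$.
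\end{proof}

\begin{lemma}
\label{l:induced}
Let $D\in E$ and $E'=E\setminus\{D\}$. Let $X$ be an $E'$-stable subspace of an $E$-space, and suppose that $Dm\notin X$ for all nonzero $m\in X$. Then $X+DX$ is stable under $E$. If $X$ is $(E',L)$-good, then $X+DX$ is $(E,L)$-good.
\end{lemma}

\begin{proof}
Stability holds because $D^2=0$ and $xy+yx$ is a scalar on each color word. Let $f=m_0+Dm$ be an $E$-cycle satisfying the degree bounds, with $m_0,m\in X$ homogeneous. From $Df=0$ we get $Dm_0=0$, so $m_0=0$.

If $D'\in E'$, then the color word of $f$ is balanced, so $DD'm=-D'f=0$. This forces $D'm=0$. Moreover, $\deg_{D'}m>\deg_{D'}f$. Therefore $m=R_{E'}b$ for some homogeneous $b\in X$, and $f=\pm R_Eb$.
\end{proof}

\subsection{The first active gap}
For an $E$-module $M$ and $j\ge0$, let $M^{[j]}$ be spanned by the elements of length at least $j$ that are killed by all insertions in the gaps $0,\dots,j-1$. In particular, $M^{[0]}=M$. Insertions commute up to sign, so \eqref{eq:leibniz} shows that $M^{[j]}$ is an $E$-submodule.

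\begin{lemma}
\label{l:gap}
We have $M^{[j]}=0$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
Write $M=A/C$. For a word $w$, let $\mathfrak c(w)\subseteq\kk$ be the ideal consisting of zero and the leading coefficients of the elements of $C$ with leading word $w$. The leading terms of $C$ span an ideal of $\cT$, which is finitely generated. Hence there is a finite set $\Pi$ of words such that $\mathfrak c(w)$ depends only on which members of $\Pi$ are subwords of $w$. We show that $M^{[j]}=0$ once $j$ exceeds the total length of the words in $\Pi$.

Suppose $m\in M^{[j]}$ is nonzero and homogeneous. Choose a representative of $m$ whose leading term $cw$ has $w$ as small as possible. Then $c\notin\mathfrak c(w)$. For each $\pi\in\Pi$, match the letters of $\pi$ greedily from left to right in $w$, for as long as possible. One of the first $j$ positions of $w$ is used by none of these matchings. Let $w'$ be obtained by inserting a copy of the letter in that position immediately before it. This does not affect any of the greedy matchings, so $\mathfrak c(w')=\mathfrak c(w)$. On the other hand, this insertion kills $m$, so $c\in\mathfrak c(w')$, a contradiction.
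\end{proof}

\subsection{Proof of Theorem~\ref{t:good}}
We induct on $|E|$, the case $E=\emptyset$ being trivial. Suppose some $E$-module is not good. By the ascending chain condition, it has a maximal $E$-submodule for which the quotient contains an $E$-submodule that is not good. Call this last submodule $M$. Then $M$ is not good, while
\begin{equation}
\label{eq:minimal}
\text{every $E$-submodule of a proper quotient of $M$ is good.}
\end{equation}
By Lemma~\ref{l:extension}, no nonzero $E$-submodule of $M$ is good. We will construct one that is.

\medskip

\noindent\textbf{Claim 1:} Let $D\in\{x,y\}$. Every nonzero $(E\setminus\{D\})$-submodule $X\subseteq M$ contains a nonzero $E$-submodule.

\smallskip

We may assume $D\in E$. Let $X_0=\{m\in X: Dm\in X\}$. This is closed under insertions by \eqref{eq:leibniz}, and it is stable under $E$ by the commutation relations. Suppose $X_0=0$. By \eqref{eq:leibniz}, $X+DX$ is closed under insertions. By the inductive hypothesis and Lemma~\ref{l:induced}, it is a nonzero good $E$-submodule of $M$. This is impossible, so $X_0\ne0$, proving the claim.

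\medskip

By Lemma~\ref{l:gap}, there is a largest $j$ with $M^{[j]}\ne0$. For $m\in M^{[j]}$ and a letter $\ell$, we write $\ell m$ for the result of inserting $\ell$ in gap $j$. Let $\iota$ be the insertion of a letter in a gap $g\ge j$, and let $\iota'$ be the insertion of the same letter in gap $g+1$. Then
\begin{equation}
\label{eq:commute}
\ell\,(\iota m)=\pm\,\iota'(\ell m).
\end{equation}

An $E$-module is \textbf{uniform} if it is nonzero and any two nonzero $E$-submodules have nonzero intersection. Every nonzero $E$-module has a uniform submodule, since otherwise it would contain an infinite direct sum. Among the uniform $E$-submodules of $M^{[j]}$, choose $Y$ so that the set
\[
Z=\{\ell:\ell Y=0\}
\]
is maximal. By \eqref{eq:leibniz},
\begin{equation}
\label{eq:Z}
\text{if $\ell\in Z$ and $D\in E$, then $(D\ell)Y=0$.}
\end{equation}

\medskip

\noindent\textbf{Claim 2:} If $\ell\notin Z$, then $m\mapsto\ell m$ is injective on $Y$.

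\smallskip

The kernel is closed under insertions by \eqref{eq:commute}. It is stable under every $D\in E$ with $D\ell=0$, and hence under all but at most one element of $E$. If it were nonzero, then by Claim~1 it would contain a nonzero $E$-submodule. That submodule would be uniform and killed by $Z\cup\{\ell\}$, contradicting maximality.

\medskip

\noindent\textbf{Claim 3:} The sum $Y^+=\sum_{\ell\notin Z}\ell Y$ is direct.

\smallskip

Letters of different colors give different color words. It therefore suffices to consider a color $\{e,o\}$ disjoint from $Z$, with $e$ even and $o$ odd. Suppose $eY\cap oY\ne0$. Then
\[
X_e=\{m\in Y: em\in oY\}\qquad\text{and}\qquad X_o=\{m\in Y: om\in eY\}
\]
are nonzero, and they are closed under insertions by \eqref{eq:commute}. If $D\in E$ and $Do=0$, then applying $D$ to an equation $em=om'$ shows that $X_e$ is stable under $D$. Likewise, $X_o$ is stable under every $D\in E$ with $De=0$. By Claim~1 and the uniformity of $Y$, there is a nonzero $m_1\in X_e\cap X_o$ of a single length. Choose $m_0,m_2\in Y$ with
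\[
em_0=om_1\qquad\text{and}\qquad em_1=om_2 .
\]
By Claim~2, we have $m_2\ne0$.

Now create two new positions $i<i'$, both in gap $j$. The two relations hold in each of these positions separately. Hence
\[
e_ie_{i'}m_0=e_io_{i'}m_1=o_{i'}o_im_2,
\qquad
e_{i'}e_im_0=e_{i'}o_im_1=o_io_{i'}m_2 .
\]
The left sides agree, while $o_i$ and $o_{i'}$ anticommute. Since $2$ is invertible, $o_io_{i'}m_2=0$. But this element is $o(om_2)$, which is nonzero by Claim~2. This proves Claim~3.

\medskip

Suppose $Y^+=0$. Then every element of $Y$ of length greater than $j$ lies in $M^{[j+1]}=0$. As $E\ne\emptyset$, the module $Y$ is vacuously $(E,j+1)$-good, a contradiction.

Thus $Y^+\ne0$. By \eqref{eq:leibniz} and \eqref{eq:commute}, $Y^+$ is an $E$-submodule of $Y$. By \eqref{eq:minimal}, $Y/Y^+$ is good. For each color $\gamma$, let $Y_\gamma=\sum_{\ell\in\gamma}\ell Y$. These are $E$-spaces, and $Y^+$ is their direct sum. We sort the colors into two types.

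\begin{itemize}
\item[(A)] \emph{There are $D\in E$ and $\ell,\ell'\in\gamma$ with $D\ell=\pm\ell'$ and $\ell'\notin Z$.}

By \eqref{eq:Z}, $\ell\notin Z$. Put $E'=E\setminus\{D\}$. Since $E'$ kills $\ell$, the isomorphism $Y\to\ell Y$ commutes with $E'$ up to sign, and it raises degrees by at most one. By the inductive hypothesis, $\ell Y$ is $E'$-good. We have
\[
D(\ell m)=\pm\,\ell'm\pm\ell\,Dm .
\]
By Claims~2 and~3, this lies in $\ell Y$ only if $m=0$. Hence $Y_\gamma=\ell Y+D(\ell Y)$ is $E$-good by Lemma~\ref{l:induced}.

\item[(B)] \emph{There are no such $D$, $\ell$, and $\ell'$.}

Each $\ell\in\gamma\setminus Z$ then satisfies $(D\ell)Y=0$ and $\deg_D\ell=0$ for all $D\in E$. The isomorphism $Y\to\ell Y$ therefore commutes with $E$ up to sign and preserves $\deg_D$ for all $D\in E$. If $E=\{x,y\}$, then $\ell$ must be $*$ or $\circ$, so inserting it does not affect whether a color word is balanced. Consequently, $Y_\gamma(n)$ is $(E,L)$-good whenever $Y(n-1)$ is, with the same $L$.
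\end{itemize}

Choose $L$ so that $Y/Y^+$ and all $Y_\gamma$ of type (A) are $(E,L)$-good. By Lemma~\ref{l:extension} and induction on $n$, every $Y(n)$ is $(E,L)$-good. Hence $Y$ is a nonzero good $E$-submodule of $M$. This contradiction completes the proof. \qed

\section{Proof of main theorem}
\label{s:proof}

We keep the alphabet of Section~\ref{s:odd}. Call $u,\theta,*$ \textbf{row letters} and $v,\eta,\circ$ \textbf{column letters}. The words in which some column letter precedes some row letter span an ideal of $\cT$ that is stable under $x$ and $y$. Let $\cB$ be the quotient. Listing rows before columns, we embed $\cA_{1,1}^{(p)}$ in $\cB$ by setting
\[
z_{ij}=u_iv_j+\theta_i\eta_j
\]
and writing $*$ in the marked rows and $\circ$ in the marked columns. The element $z_{ij}$ is even, has $\deg_x=\deg_y=1$, and is killed by both $x$ and $y$.

A word of $\cB$ is \textbf{neutral} if it has no marks, has as many letters $u$ as $v$, and has as many letters $\theta$ as $\eta$.

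\begin{lemma}
\label{l:integral}
Suppose $2$ is invertible in $\kk$. If $t$ is a neutral word, then $xy(t)\in\cA_{1,1}$.
\end{lemma}

\begin{proof}
We induct on the number $n$ of rows. For $n\le1$, we compute
\[
xy(1)=0,\qquad xy(u_iv_j)=z_{ij},\qquad xy(\theta_i\eta_j)=-z_{ij}.
\]
Let $n\ge2$, and work modulo the span of the products $z_{ij}t'$ with $t'$ neutral. We may then replace any factor $\theta_i\eta_j$ of a neutral word by $-u_iv_j$, and conversely. In particular, $t$ is congruent up to sign to the word $t_0$ having only the letters $u$ and $v$. Write $t_0=u_iu_{i'}v_jv_{j'}t_1$. Pairing these rows and columns in the two possible ways gives
\[
t_0\equiv\theta_i\eta_j\theta_{i'}\eta_{j'}\,t_1=-\theta_i\eta_{j'}\theta_{i'}\eta_j\,t_1\equiv-t_0 .
\]
Hence $t\equiv0$. Since $xy(z_{ij}t')=z_{ij}\,xy(t')$, the result follows by induction.
\end{proof}

\begin{proposition}
\label{p:hook}
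Suppose $2$ is invertible in $\kk$. For every $p$, the module $\cA_{1,1}^{(p)}$ is Noetherian.
\end{proposition}

\begin{proof}
This module is graded by color words, which record the positions of the marks. Order color words lexicographically. Multiplication by $z_{ij}$ preserves this order, so the top components of the elements of a submodule span a graded submodule. Two nested submodules with the same top components are equal. It therefore suffices to show that each graded submodule $N$ is finitely generated.

An element of $N$ with a single color word and $n$ unmarked rows is homogeneous with $\deg_x=\deg_y=n$, and it is an $\{x,y\}$-cycle. Let $K\subseteq\cB$ be the ideal generated by $N$. By \eqref{eq:leibniz}, $K$ is an $\{x,y\}$-module. By Corollary~\ref{c:higman}, it is generated by finitely many homogeneous elements $g_1,\dots,g_m\in N$. By Theorem~\ref{t:good}, it is $(\{x,y\},L)$-good for some $L$.

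Let $f\in N$ be homogeneous with at least $L$ unmarked rows. Then $f=xy(b)$ for some $b\in K$ with the same color word and degrees as $f$. Write
\[
b=\sum_\alpha c_\alpha\,g_{r(\alpha)}\,t_\alpha ,
\]
where $c_\alpha\in\kk$, the element $g_{r(\alpha)}$ is placed on some of the rows and columns, and $t_\alpha$ is a word on the others. We may assume that each term has the color word and degrees of $b$. Then each $t_\alpha$ is neutral, and
\[
f=\sum_\alpha c_\alpha\,g_{r(\alpha)}\,xy(t_\alpha).
\]
By Lemma~\ref{l:integral}, $f$ lies in the $\cA_{1,1}$-module generated by $g_1,\dots,g_m$. The elements of $N$ with fewer than $L$ unmarked rows span a finitely generated $\kk$-module. Hence $N$ is finitely generated.
\end{proof}

Let $h_3=\sum_{w\in S_3}w$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (2) follows from Proposition~\ref{p:hook}, and part (1) for $\cA_{2,0}$ follows from Proposition~\ref{p:TL}.

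Sorting the odd variables in the image of $w\in S_n$ in $\cA_{0,2}$ produces $\sgn(w)$ times a sign depending only on $n$. The kernel of $\cS\to\cA_{0,2}$ is thus the image of $(e_3)$ under $w\mapsto\sgn(w)\,w$, which is $(h_3)$. Given a module, replace each operator $z_{ij}\colon M(n-1)\to M(n)$, where $1\le i,j\le n$, by $(-1)^{i+j}z_{ij}$. The new operators still commute and have the same stable submodules, and the roles of $e_3$ and $h_3$ are exchanged. This proves (1) for $\cA_{0,2}$.

For the last assertion, note that $\cA_{1,1}=\cA_{2,0}$ in characteristic two, where all signs in \eqref{eq:z} disappear. If $k+l\le1$, then $\cA_{k,l}$ is a quotient of $\cA_{2,0}$ or of $\cA_{0,2}$.
\end{proof}

Because Theorem~\ref{t:main} concerns modules, it passes to products of ideals. Let $\mathcal H$ be the kernel of $\cS\to\cA_{1,1}$.

\begin{corollary}
\label{c:products}
Let $\kk$ be any field, and let $\mathcal I\subseteq\cS$ be an ideal containing $(e_3)^a(h_3)^b\,\mathcal H$ for some $a,b\ge0$. Then every finitely generated $\cS/\mathcal I$-module is Noetherian.
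\end{corollary}

\begin{proof}
Let $M$ be such a module. Multiply it successively by $(e_3)$ a total of $a$ times, and then by $(h_3)$ a total of $b$ times. There are only finitely many ways to interleave two given elements, so each resulting submodule is finitely generated. The last one is killed by $\mathcal H$. Thus $M$ has a finite filtration whose quotients are finitely generated modules over $\cA_{2,0}$, $\cA_{0,2}$, or $\cA_{1,1}$. Each is Noetherian by Theorem~\ref{t:main}.
\end{proof}

\section{Future directions}
\label{s:future}

Up to the sign twist used above, the first cases of Problem~\ref{prob} that we leave unresolved in positive characteristic are $\cA_{3,0}$ and $\cA_{2,1}$. Neither of our arguments extends directly.

For $\cA_{3,0}$, the leading words are pairs of lattice words in three letters. Such a word carries two systems of brackets, and these may cross each other. The encoding by forests in Lemma~\ref{l:wqo} is then unavailable.

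For $\cA_{2,1}$, one must control an even subgroup $GL_2$ together with the odd derivations. In Section~\ref{s:odd}, the even part of the supergroup was a torus, which we could handle by a grading. It would be interesting to find a version of Theorem~\ref{t:good} that is equivariant for $GL_2$.

Finally, we inverted $2$ in Claim~3 and in Lemma~\ref{l:integral}. Although $\cA_{1,1}$ is Noetherian over $\mathbb Z[1/2]$ and over every field, we do not know whether it is Noetherian over $\mathbb Z$.

\end{document}
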